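\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
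\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Sharp Christensen--Evans theorems]{Sharp Christensen--Evans theorems for KMS-symmetric quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generator of a uniformly continuous quantum Markov semigroup that is KMS-symmetric with respect to a weight has a Christensen--Evans form with KMS-symmetric parts. We also prove a Christensen--Evans theorem on the standard Hilbert space of an arbitrary von Neumann algebra, with optimal constants for symmetric contraction semigroups. Without any boundedness assumption, we characterize the symmetric semigroups that have a Christensen--Evans form and exhibit one on $B(H)$ that has none. As an application we construct KMS-symmetric extensions from subalgebras, and we show that symmetric extensions need not exist in general.
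\end{abstract}

\maketitle

\section{Introduction}

A quantum Markov semigroup describes dissipative quantum dynamics without memory, and it is usually specified through its generator. The possible generators were determined for matrix algebras in \cite{GKS76,Lin76}, and for uniformly continuous semigroups on an arbitrary von Neumann algebra $\M$ by Christensen and Evans \cite[Theorem 3.1]{CE79}. They are the maps
\begin{equation}\label{eq:CE}
\L(x)=gx+xg^\ast-\Phi(x)
\end{equation}
with $g\in\M$, $\Phi\colon\M\to\M$ normal and completely positive, and $\Phi(1)=g+g^\ast$. The pair $(g,\Phi)$ is not unique, and one would like to choose it so that it shares the symmetries of the semigroup.

The symmetries considered here are GNS symmetry and the weaker KMS symmetry. Wirth \cite{Wir24} proved that for a uniformly continuous semigroup that is GNS-symmetric with respect to a state, $\Phi$ can be chosen GNS-symmetric and $g=\frac12\Phi(1)$. He deduced that such semigroups extend from subalgebras with expectation, and he adapted the method to weights in \cite{Wir22}. The argument depends on commutation with the modular group, which KMS-symmetric maps lack. For KMS-symmetric semigroups, symmetric forms of \eqref{eq:CE} were obtained on type I factors by Fagnola and Umanit\`a \cite{FU10} and on matrix algebras by Amorim and Carlen \cite{AC21}. On general von Neumann algebras with a reference state, Ko \cite{Ko07} and Vernooij and Wirth \cite{VW23,VW26} represented the associated quadratic forms by derivations. The article \cite{VW26} characterizes the bounded forms in these terms, and explicitly so on type I factors.

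We remove the restrictions to GNS symmetry, to states and to uniform continuity, and we find the optimal constants. First, for every von Neumann algebra and every normal semifinite faithful weight, a bounded KMS-symmetric generator has the form \eqref{eq:CE} with $\Phi$ KMS-symmetric and $\sigma_{-i/2}(g)=g^\ast$ (Theorem \ref{thm:KMS}). Second, every bounded generator $A$ of a completely positive semigroup on $L_2(\M)$ has the form
\begin{equation}\label{eq:CE2}
A\xi=k\xi+\xi k^\ast-\Psi\xi
\end{equation}
with $k\in \M$ and $\Psi$ completely positive. This needs neither symmetry nor a reference weight. If $A\geq 0$, one can achieve $0\leq k\leq\frac12\norm A$ and $\norm\Psi\leq\norm A$ (Theorem \ref{thm:L2}). In the GNS-symmetric case it follows that the conclusion of Wirth's theorem holds as soon as the $L_2$ generator $A$ is bounded, with
\begin{equation*}
\norm\Phi\leq\norm A\leq\norm\L\leq\norm\L_{\mathrm{cb}}\leq2\norm A
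\end{equation*}
(Theorem \ref{thm:GNS}). The upper bounds in terms of $\norm A$ are optimal. In the KMS-symmetric case, boundedness of $A$ is strictly weaker than uniform continuity (Example \ref{ex:notUC}).

One might hope that \eqref{eq:CE2} holds for every symmetric semigroup if $k$ is allowed to be unbounded. We show that it holds precisely when the form domain contains an exhausting increasing family of corners $pL_2(\M)p$ (Theorem \ref{thm:unbounded}). This condition can fail for a GNS-symmetric semigroup on $B(H)$ (Example \ref{ex:Blackwell}).

The main tool is an averaging procedure that maps completely positive operators on $L_2(\M)$ into $\M$ (Proposition \ref{prop:averaging}). Averaging by inner completely positive maps goes back to Christensen and Sinclair \cite{CS95} and also appears in the work of Marrakchi \cite{Mar23}. We minimize a Hilbert space norm over all averages and test the minimizer against the Dirichlet forms constructed by Park \cite{Par00,Par05}.

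As an application we extend KMS-symmetric semigroups from subalgebras with expectation, including semigroups with unbounded generators (Theorem \ref{thm:extension}). Some hypothesis is needed for this, even for commutative algebras (Example \ref{ex:noext}).

\section{KMS-symmetric maps}\label{sec:KMS}

This section fixes the notation and contains three lemmas on KMS-symmetric maps.

Throughout, $\M$ is a von Neumann algebra, not necessarily $\sigma$-finite, and $L_p=L_p(\M)$ are its Haagerup spaces with trace functional $\tr$ \cite{Ter81}. Inner products are linear in the second argument. On $L_2$ we write $\ell(x)\xi=x\xi$, $r(x)\xi=\xi x$, $J\xi=\xi^\ast$ and
\begin{equation*}
D_k=\ell(k)+r(k^\ast),\qquad k\in\M.
\end{equation*}
Recall that $\ell(\M)=r(\M)'$.

An operator $T\in B(L_2)$ is \emph{completely positive} if $\sum_{\mu,\nu}\langle\eta_{\mu\nu},T\xi_{\mu\nu}\rangle\geq0$ for all $n$ and all positive elements $[\xi_{\mu\nu}],[\eta_{\mu\nu}]$ of $M_n(L_2)=L_2(M_n(\M))$. We write $S\preceq T$ if $T-S$ is completely positive, and reserve $\leq$ for the usual operator order. The completely positive operators commute with $J$. They form a weak$^\ast$ closed convex cone that is closed under products and adjoints and contains all $\ell(x)r(x^\ast)$. For bounded $A$, the Dyson series therefore gives
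\begin{equation}\label{eq:Dyson}
A\preceq D_k\quad\Longrightarrow\quad \ell(e^{-tk})r(e^{-tk^\ast})\preceq e^{-tA}\quad\text{for all }t\geq0.
\end{equation}
In the same way, \eqref{eq:CE} implies that $x\mapsto e^{-t\L}(x)-e^{-tg}xe^{-tg^\ast}$ is completely positive.

Let $\phi$ be a normal semifinite faithful weight on $\M$ with modular group $\sigma$, modular operator $\Delta$ and GNS map $\Lambda\colon\n\to L_2$, and let $\m=\operatorname{span}\n^\ast\n$. We use the following standard facts \cite{Ter82,GL99}. The map $\iota\colon\m\to L_2$, $\iota(x)=\Delta^{1/4}\Lambda(x)$, sends $\m_+$ onto a dense subset of the positive cone. There is a linear map $\m\to\M_\ast$, $y\mapsto\phi_y$, with $\phi_{c^\ast c}(x)=\langle J\Lambda(c),xJ\Lambda(c)\rangle$ for $c\in\n$. It sends $\m_+$ onto a dense subset of $\M_\ast^+$ and satisfies
\begin{align}
\phi_y(x)&=\phi_x(y)=\langle\iota(y^\ast),\iota(x)\rangle,&&x,y\in\m,\label{eq:pairing}\\
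\phi(x)&=\sup\{\phi_y(x)\mid y\in\m,\ 0\leq y\leq1\},&&x\in\M_+.\label{eq:sup}
\end{align}
Moreover, by \cite[Lemma VIII.3.18]{Tak03},
\begin{equation}\label{eq:Tak}
\phi(axa^\ast)\leq\phi(x)\text{ for all }x\in\M_+\iff a\in\dom\sigma_{-i/2}\text{ and }\norm{\sigma_{-i/2}(a)}\leq1,
\end{equation}
and in this case $\n a^\ast\subset \n$ and $J\Lambda(ca^\ast)=\sigma_{-i/2}(a)J\Lambda(c)$ for $c\in\n$. The operator $\sigma_{-i/2}$ is closed and multiplicative, and $\sigma_{-i/2}(a)=b$ implies $\sigma_{-i/2}(b^\ast)=a^\ast$.

A normal bounded map $S$ on $\M$ has the \emph{KMS adjoint} $S^\dagger$ if $S^\dagger$ is a normal bounded map with $\phi_y(S(x))=\phi_x(S^\dagger(y))$ for all $x,y\in\m$. We call $S$ \emph{KMS-symmetric} if $S^\dagger=S$, and \emph{GNS-symmetric} if in addition $S$ commutes with $\sigma$. For states and unital completely positive maps, the latter notion agrees with that of \cite{Wir24}.

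\begin{lemma}\label{lem:adjoints}
Let $S$ be a normal bounded map on $\M$.
\begin{enumerate}[(a)]
\item If $S$ is completely positive and has a KMS adjoint, then $S^\dagger$ is completely positive.
\item If $S(\m)\subset\m$ and $\iota S=T\iota$ for a completely positive $T\in B(L_2)$, then $S$ is completely positive.
\item If $a_1,a_2\in\dom\sigma_{-i/2}$ and $b_\nu=\sigma_{-i/2}(a_\nu)$, then $x\mapsto a_1xa_2^\ast$ has the KMS adjoint $y\mapsto b_2^\ast yb_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the facts above to the weight $\phi\otimes\mathrm{Tr}$ on $M_n(\M)$. They show that a normal map $S$ is completely positive if and only if $\sum_{\mu,\nu}\phi_{y_{\nu\mu}}(S(x_{\mu\nu}))\geq0$ for all positive matrices $[x_{\mu\nu}]$, $[y_{\mu\nu}]$ over $\m$. This gives (a), and together with \eqref{eq:pairing} it gives (b).

For (c) we may assume $a_1=a_2=a$ by polarization. Let $b=\sigma_{-i/2}(a)$. From $J\Lambda(ca^\ast)=bJ\Lambda(c)$ we get $\phi_{axa^\ast}(y)=\phi_x(b^\ast yb)$ for $x=c^\ast c$. Now use \eqref{eq:pairing}.
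\end{proof}

\begin{lemma}\label{lem:close}
Let $P$ be a unital completely positive map on $\M$, let $a\in\dom\sigma_{-i/2}$ and $b=\sigma_{-i/2}(a)$. If $x\mapsto P(x)-b^\ast xb$ is completely positive, then
\begin{equation*}
\norm{1-b}\leq\norm{1-a}+2\sqrt{2\norm{P-\id}}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $u\in\M$ be unitary. For every completely positive map $\Theta$ the element
\begin{equation*}
\Theta(1)-\Theta(u^\ast)u-u^\ast\Theta(u)+u^\ast\Theta(1)u
\end{equation*}
is positive, and for $\Theta(x)=b^\ast xb$ it equals $\abs{ub-bu}^2$. Hence $\abs{ub-bu}^2\leq2-P(u^\ast)u-u^\ast P(u)$, so that $\norm{ub-bu}\leq\delta:=\sqrt{2\norm{P-\id}}$. By Dixmier's averaging theorem there is a central element $z$ with $\norm{b-z}\leq\delta$.

The contractions $m_N=\frac1{2N}\int_{-N}^N\sigma_s\,ds$ fix the center. Cauchy's theorem for the rectangle with vertices $\pm N$, $\pm N-i/2$ gives $\norm{m_N(a-b)}\to0$ as $N\to\infty$. Since
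\begin{equation*}
1-z=m_N(1-a)+m_N(a-b)+m_N(b-z),
\end{equation*}
we obtain $\norm{1-z}\leq\norm{1-a}+\delta$, and the claim follows.
\end{proof}

A \emph{quantum Markov semigroup} is a point-weak$^\ast$ continuous semigroup $(P_t)_{t\geq0}$ of normal unital completely positive maps on $\M$. It is \emph{uniformly continuous} if $\norm{P_t-\id}\to0$ as $t\to0$, that is, if $P_t=e^{-t\L}$ with bounded $\L$. If the maps $P_t$ are KMS-symmetric, then $\phi\circ P_t\leq\phi$ by \eqref{eq:sup}. In this case $T_t\iota=\iota P_t$ defines a strongly continuous semigroup $T_t=e^{-tA}$ of self-adjoint completely positive contractions on $L_2$ \cite{GL99}, and we call $A$ the \emph{$L_2$ generator}. If $\phi$ is a state, then conversely every such semigroup $(T_t)$ that fixes $\iota(1)$ arises in this way \cite{Cip97}. We abbreviate
\begin{equation*}
\L_t=\frac1t(\id-P_t),\qquad A_t=\frac1t(1-e^{-tA}).
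\end{equation*}

\begin{lemma}\label{lem:L2bound}
If $(P_t)$ is KMS-symmetric and uniformly continuous, then $\norm A\leq\norm\L$.
\end{lemma}
\begin{proof}
For $x\in\m$ and all $n$ we have
\begin{equation*}
\langle\iota(x),A_t^n\iota(x)\rangle=\phi_{x^\ast}(\L_t^n(x))\leq\norm{\phi_{x^\ast}}\norm x\norm{\L_t}^n.
\end{equation*}
Thus the spectral measure of $A_t$ at $\iota(x)$ is supported in $[0,\norm{\L_t}]$. By density, $\norm{A_t}\leq\norm{\L_t}\leq\norm\L$. Let $t\to0$.
\end{proof}

\section{Correspondences and averaging}\label{sec:averaging}

Our aim in this section is to average completely positive operators on $L_2$ to left multiplications. The weight $\phi$ plays no role here.

A \emph{row} is a finite family $a=(a_\nu)$ in $\M$ with $\sum_\nu a_\nu a_\nu^\ast=1$. It defines unital completely positive maps on $B(L_2)$ and on $\M$ by
\begin{equation*}
R_a(S)=\sum_\nu r(a_\nu^\ast)Sr(a_\nu),\qquad\theta_a(x)=\sum_\nu a_\nu xa_\nu^\ast.
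\end{equation*}
The maps $R_a$ are normal and form a convex semigroup. Let $\cS$ be its closure in the point-weak$^\ast$ topology. This is a compact convex set of unital completely positive $\ell(\M)$-bimodule maps. Since $R_a(r(x))=r(\theta_a(x))$, every $R\in\cS$ determines a unital completely positive map $\theta_R$ on $\M$ with $R(r(x))=r(\theta_R(x))$, and $\theta_R$ is linear over the center. By a \emph{left ideal} we mean a non-empty closed convex set $\I\subset\cS$ with $R_a\circ\I\subset\I$ for all rows $a$. The set $\cS$ itself is an example.

\begin{lemma}\label{lem:support}
If $e\in\M$ is a projection with central support $1$, then $\{R\in\cS\mid\theta_R(e)=1\}$ is a left ideal. Its elements satisfy $R(S)=R(r(e)Sr(e))$ for all $S\in B(L_2)$.
\end{lemma}
\begin{proof}
By comparison theory there are partial isometries $a_\nu$, possibly infinitely many, with $a_\nu^\ast a_\nu\leq e$ and $\sum_\nu a_\nu a_\nu^\ast=1$. Complete a finite subfamily $(a_\nu)_{\nu\in F}$ to a row $a^F$ by adding the projection $1-\sum_Fa_\nu a_\nu^\ast$. Then $\theta_{a^F}(e)\geq\sum_Fa_\nu a_\nu^\ast$, so every cluster point of $(R_{a^F})_F$ lies in the set. The other properties of a left ideal are clear. The last claim holds because $r(e)$ is in the multiplicative domain of $R$.
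\end{proof}

Let $X=L_4\odot L_4$ be the algebraic tensor product, with bimodule structure $x(\alpha\otimes\beta)y=x\alpha\otimes\beta y$. For $S\in B(L_2)$ define a sesquilinear form on $X$ by
\begin{equation*}
Q_S(\alpha\otimes\beta,\gamma\otimes\delta)=\tr(\beta^\ast S(\alpha^\ast\gamma)\delta)=\langle\beta\delta^\ast,S(\alpha^\ast\gamma)\rangle.
\end{equation*}
Every element of $L_2$ is a product of two elements of $L_4$, so $Q_S$ determines $S$. Every positive element of $M_n(L_2)$ is a finite sum of matrices $[\alpha_\mu^\ast\alpha_\nu]$ with $\alpha_\nu\in L_4$, so $S$ is completely positive if and only if $Q_S$ is positive semidefinite. For a row $a$ let $u\mapsto u^a$ be the bimodule map on $X$ given by $(\alpha\otimes\beta)^a=\sum_\nu\alpha a_\nu\otimes a_\nu^\ast\beta$. The definitions give
\begin{equation}\label{eq:Qrules}
Q_S(u,u'^{\,a})=Q_{R_a(S)}(u,u'),\quad Q_{\ell(x)}(u^a,u')=Q_{\ell(\theta_a(x))}(u,u'),\quad\overline{Q_S(u',u)}=Q_{JSJ}(u,u').
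\end{equation}

Now fix a completely positive $T\in B(L_2)$. Let $\H$ be the Hilbert space obtained from $(X,Q_T)$ by separation and completion, and let $v\colon X\to\H$ be the canonical map. Since $Q_T(xuy,u')=Q_T(u,x^\ast u'y^\ast)$, the two actions of $\M$ extend to commuting bounded $\ast$-actions on $\H$. The map $\xi\mapsto[a_\mu^\ast\xi a_\nu]$ is an isometry from $L_2$ to $M_n(L_2)$, hence
\begin{equation*}
\norm{v((\alpha\otimes\beta)^a)}^2=\sum_{\mu,\nu}\langle a_\mu^\ast\beta\beta^\ast a_\nu,T(a_\mu^\ast\alpha^\ast\alpha a_\nu)\rangle\leq\norm T\norm\alpha_4^2\norm\beta_4^2.
\end{equation*}
Taking weak limits in \eqref{eq:Qrules}, we obtain for each $R\in\cS$ a unique bimodule map $v_R\colon X\to\H$ such that
\begin{equation}\label{eq:vR}
\langle v(u),v_R(u')\rangle=Q_{R(T)}(u,u'),\qquad\norm{v_R(\alpha\otimes\beta)}\leq\norm T^{1/2}\norm\alpha_4\norm\beta_4.
\end{equation}
The map $R\mapsto v_R(u)$ is affine and weakly continuous, and $v_{R_a\circ R}(u)=v_R(u^a)$. By \eqref{eq:vR}, the operator $R(T)$ commutes with $r(\M)$, that is, belongs to $\ell(\M)$, if and only if
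\begin{equation}\label{eq:balanced}
v_R(\alpha c\otimes\beta)=v_R(\alpha\otimes c\beta)
\end{equation}
for all $\alpha,\beta\in L_4$ and $c\in\M$.

\begin{lemma}\label{lem:minimizer}
Let $\I$ be a left ideal. Let $\psi$ be a normal state with support $p$ and density $d\in L_1$, and put $\omega=d^{1/4}\otimes d^{1/4}$. Then $R\mapsto\norm{v_R(\omega)}$ attains its minimum on $\I$, and every minimizer satisfies \eqref{eq:balanced} for $\alpha\in L_4p$, $c\in p\M p$ and $\beta\in pL_4$.
\end{lemma}
\begin{proof}
A minimizer $R$ exists by compactness and lower semicontinuity. Let $\eta=v_R(\omega)$. For $x\in p\M p$ entire analytic for the modular group of $\psi$ we write $x_z=\sigma^\psi_z(x)$, so that
\begin{equation}\label{eq:commute}
d^{1/4}x=x_{-i/4}d^{1/4},\qquad xd^{1/4}=d^{1/4}x_{i/4}.
\end{equation}
Let $f(t)=1/\cosh(2\pi t)$. If $F$ is entire and bounded on horizontal strips, then the Poisson formula for the strip $\abs{\operatorname{Im}z}\leq1/4$ reads
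\begin{equation}\label{eq:Poisson}
F(0)=\int_\IR\big(F(t+i/4)+F(t-i/4)\big)f(t)\,dt.
\end{equation}

Fix a self-adjoint entire analytic $c\in p\M p$ and put
\begin{equation*}
b=c_{i/4},\qquad h=\int_\IR c_{t+i/4}c_{t-i/4}f(t)\,dt,\qquad g=h_{i/4}.
\end{equation*}
Here $h$ is positive and entire analytic. Applying \eqref{eq:Poisson} to $z\mapsto(bb^\ast)_z$ gives $g+g^\ast=bb^\ast$. Therefore, with $n_\epsilon=(1+\epsilon^2gg^\ast)^{-1/2}$,
\begin{equation*}
a=\big(n_\epsilon(1-\epsilon g),\ \sqrt\epsilon\,n_\epsilon b\big)
\end{equation*}
is a row for every $\epsilon>0$. As $n_\epsilon=1+O(\epsilon^2)$, we get from \eqref{eq:vR} and \eqref{eq:commute} that
\begin{equation*}
v_{R_a\circ R}(\omega)=v_R(\omega^a)=\eta-\epsilon(h\eta+\eta h-c\eta c)+O(\epsilon^2).
\end{equation*}
Minimality implies $\Re\langle\eta,h\eta+\eta h-c\eta c\rangle\leq0$.

On the other hand,
\begin{align*}
\norm{c_{t-i/4}\eta-\eta c_{t+i/4}}^2={}&\langle\eta,c_{t+i/4}c_{t-i/4}\eta\rangle+\langle\eta,\eta c_{t+i/4}c_{t-i/4}\rangle\\
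&-\langle\eta,c_{t+i/4}\eta c_{t+i/4}\rangle-\langle\eta,c_{t-i/4}\eta c_{t-i/4}\rangle.
\end{align*}
Integrating against $f$ and applying \eqref{eq:Poisson} to $z\mapsto\langle\eta,c_z\eta c_z\rangle$ yields the identity that underlies Park's Dirichlet forms \cite{Par00,Par05}:
\begin{equation*}
\int_\IR\norm{c_{t-i/4}\eta-\eta c_{t+i/4}}^2f(t)\,dt=\langle\eta,h\eta+\eta h-c\eta c\rangle.
\end{equation*}
Hence the continuous integrand vanishes. At $t=0$ this is \eqref{eq:balanced} for $\alpha=\beta=d^{1/4}$.

Since $v_R$ is a bimodule map, \eqref{eq:balanced} follows for $\alpha\in\M d^{1/4}$ and $\beta\in d^{1/4}\M$. These spaces are dense in $L_4p$ and $pL_4$. Finally, both sides of \eqref{eq:balanced} are linear and weak$^\ast$-to-weak continuous in $c$, so the identity holds for all $c\in p\M p$.
\end{proof}

\begin{proposition}\label{prop:averaging}
Every left ideal $\I$ contains an element $R$ such that $R(T)\in\ell(\M)$ for all completely positive $T\in B(L_2)$.
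\end{proposition}
\begin{proof}
First fix $T$. The non-zero $\sigma$-finite projections $p$ form a directed set. For each of them choose a state with support $p$ and a minimizer $R_p\in\I$ as in Lemma \ref{lem:minimizer}. A cluster point $R$ of $(R_p)$ satisfies the conclusion of that lemma for every $p$. Given $\alpha,\beta\in L_4$ and $c\in\M$, some $\sigma$-finite $p$ dominates the right supports of $\alpha,\alpha c$ and the left supports of $\beta,c\beta$. Then $\alpha c=\alpha(pcp)$ and $c\beta=(pcp)\beta$. Thus \eqref{eq:balanced} holds in general, and $R(T)\in\ell(\M)$.

Consequently $\I_T=\{R\in\I\mid R(T)\in\ell(\M)\}$ is non-empty. It is again a left ideal because $R_a$ fixes $\ell(\M)$. By iteration, the sets $\I_T$ have the finite intersection property, and compactness finishes the proof.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Let $T$ be completely positive and let $R\in\cS$ satisfy $R(1-T)=\ell(n)$ with $n\in\M$. Then $\theta_R(n)$ is central and self-adjoint, and
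\begin{equation*}
1-T\preceq D_k\qquad\text{for }k=n-\tfrac12\theta_R(n).
\end{equation*}
\end{lemma}
\begin{proof}
Let $m=1-n$ and $z=\theta_R(m)$, so that $R(T)=\ell(m)$. By \eqref{eq:Qrules} and \eqref{eq:vR},
\begin{equation}\label{eq:key}
\langle v_{R'}(u),v_R(u')\rangle=Q_{\ell(\theta_{R'}(m))}(u,u')
\end{equation}
for $R'=R_a$, and hence for all $R'\in\cS$ by continuity. For $R'=R$ the left side is hermitian. Thus $\ell(z)=J\ell(z)J=r(z^\ast)$, which means that $z$ is central and self-adjoint. Moreover,
\begin{equation*}
0\leq\norm{v(u)-v_R(u)}^2=Q_{T-\ell(m)-r(m^\ast)+\ell(z)}(u,u)
\end{equation*}
for all $u\in X$, and $T-\ell(m)-r(m^\ast)+\ell(z)=D_k-(1-T)$.
\end{proof}

The optimal constants come from one more property of minimizers.

\begin{lemma}\label{lem:optimal}
If $\M$ is $\sigma$-finite and $T$ is completely positive and self-adjoint, then there are $R\in\cS$ and a self-adjoint $n\in\M$ with $R(1-T)=\ell(n)$ and $n\leq\theta_R(n)$.
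\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:minimizer} with $\I=\cS$ and a faithful state $\psi$. The minimizer satisfies $R(T)=\ell(m)$ with $m$ self-adjoint. Let $n=1-m$ and $y=m-\theta_R(m)=\theta_R(n)-n$. As $\theta_R(m)$ is central, $\theta_R(y)=0$. We have to show $y\geq0$.

The vector $v_R(\omega)$ has minimal norm in a convex set, so $\Re\langle v_{R'}(\omega),v_R(\omega)\rangle\geq\norm{v_R(\omega)}^2$ for all $R'\in\cS$. Since $Q_{\ell(x)}(\omega,\omega)=\psi(x)$, equation \eqref{eq:key} turns this into $\psi(\theta_{R'}(y))\geq0$. If $c$ is a central projection and $a,b$ are rows, then $(ca,(1-c)b)$ is a row. Passing to limits we get
\begin{equation}\label{eq:variational}
\psi(c\,\theta_{R'}(y))=\psi\big(c\,\theta_{R'}(y)+(1-c)\theta_R(y)\big)\geq0,\qquad R'\in\cS.
\end{equation}
Suppose that $eye\leq-\epsilon e$ for some $\epsilon>0$ and a projection $e\neq0$ with central support $c$. By Lemma \ref{lem:support} there is $R'\in\cS$ with $\theta_{R'}(e+1-c)=1$. Then $c\,\theta_{R'}(y)=\theta_{R'}(eye)\leq-\epsilon c$, which contradicts \eqref{eq:variational}.
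\end{proof}

\section{Christensen--Evans theorem for bounded generators}

We now prove the three structure theorems for bounded generators, beginning with the one on $L_2$.

\begin{theorem}\label{thm:L2}
Let $\M$ be a von Neumann algebra and $A\in B(L_2(\M))$.
\begin{enumerate}[(a)]
\item The operators $e^{-tA}$, $t\geq0$, are completely positive if and only if there are $k\in\M$ and a completely positive $\Psi\in B(L_2(\M))$ such that
\begin{equation*}
A\xi=k\xi+\xi k^\ast-\Psi\xi,\qquad\xi\in L_2(\M).
\end{equation*}
One can choose $\norm k\leq\frac32\norm A$.
\item If in addition $A\geq0$, one can choose $0\leq k\leq\frac12\norm A$. Then $\Psi$ is self-adjoint and $\norm\Psi\leq\norm A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Sufficiency follows from \eqref{eq:Dyson}. For necessity take $R$ as in Proposition \ref{prop:averaging} and write $R(A_t)=\ell(n_t)$. Lemma \ref{lem:decomposition}, applied to $T=e^{-tA}$, gives $A_t\preceq D_{k_t}$ with $k_t=n_t-\frac12\theta_R(n_t)$. Since $A_t\to A$ in norm, $k_t$ converges in norm to some $k$ with $\norm k\leq\frac32\norm A$ and $A\preceq D_k$.

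(b) For a $\sigma$-finite projection $p$ let $\pi_p=\ell(p)r(p)$. This is a completely positive projection with range $L_2(p\M p)$. Apply Lemmas \ref{lem:optimal} and \ref{lem:decomposition} to $p\M p$ and $T=\pi_pe^{-tA}\pi_p$, and divide by $t$. As $0\leq A_t\leq\norm A$, we obtain $n,z\in p\M p$ with $0\leq n\leq z\leq\norm A$ such that $k_{p,t}=n-\frac12z$ satisfies
\begin{equation*}
\pi_pA_t\pi_p\preceq\pi_pD_{k_{p,t}}\pi_p,\qquad-\tfrac12\norm A\leq k_{p,t}\leq\tfrac12\norm A.
\end{equation*}
Let $k$ be a weak$^\ast$ cluster point of $(k_{p,t})$ as $p\nearrow1$ and $t\searrow0$. Then $\pi_qA\pi_q\preceq\pi_qD_k\pi_q$ for every $\sigma$-finite $q$. Letting $q\nearrow1$ gives $A\preceq D_k$.

For positive $\xi\in L_2$ we have $2\langle\xi,k\xi\rangle=\langle\xi,D_k\xi\rangle\geq\langle\xi,A\xi\rangle\geq0$, hence $k\geq0$. Finally, $\Psi=D_k-A$ is the difference of two operators between $0$ and $\norm A$.
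\end{proof}

Next we turn to the algebra itself. The point of the following proof is that every Christensen--Evans decomposition of a symmetric generator automatically has a KMS adjoint.

\begin{theorem}\label{thm:KMS}
Let $\phi$ be a normal semifinite faithful weight on a von Neumann algebra $\M$. A map $\L$ generates a uniformly continuous KMS-symmetric quantum Markov semigroup if and only if
\begin{equation*}
\L(x)=gx+xg^\ast-\Phi(x),\qquad x\in\M,
\end{equation*}
where $\Phi$ is a KMS-symmetric completely positive map and $g\in\dom\sigma_{-i/2}$ satisfies $\sigma_{-i/2}(g)=g^\ast$ and $g+g^\ast=\Phi(1)$.
\end{theorem}
\begin{proof}
A map of this form is KMS-symmetric by Lemma \ref{lem:adjoints}(c), and it is of the form \eqref{eq:CE}. Hence it generates a semigroup as claimed.

Conversely, let $P_t=e^{-t\L}$ be KMS-symmetric and let $(g_0,\Phi_0)$ be any pair as in \eqref{eq:CE}. With $a_t=e^{-tg_0}$, the map $x\mapsto P_t(x)-a_txa_t^\ast$ is completely positive. In particular,
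\begin{equation*}
\phi(a_txa_t^\ast)\leq\phi(P_t(x))\leq\phi(x),\qquad x\in\M_+.
\end{equation*}
By \eqref{eq:Tak}, $b_t=\sigma_{-i/2}(a_t)$ is defined, and $(b_t)$ is a semigroup in $\M$. By Lemma \ref{lem:adjoints}(a) and (c), the map $x\mapsto P_t(x)-b_t^\ast xb_t$ is completely positive. Lemma \ref{lem:close} now shows that $\norm{1-b_t}\to0$ as $t\to0$. Therefore $b_t=e^{-tg_1}$ for some $g_1\in\M$. Since $(1-a_t)/t\to g_0$ and $(1-b_t)/t\to g_1$ in norm and $\sigma_{-i/2}$ is closed, we have $\sigma_{-i/2}(g_0)=g_1$.

By Lemma \ref{lem:adjoints}(c), the map $\Phi_0(x)=g_0x+xg_0^\ast-\L(x)$ has the KMS adjoint
\begin{equation*}
\Phi_0^\dagger(x)=g_1^\ast x+xg_1-\L(x),
\end{equation*}
which is completely positive by Lemma \ref{lem:adjoints}(a). The pair $g=\frac12(g_0+g_1^\ast)$, $\Phi=\frac12(\Phi_0+\Phi_0^\dagger)$ has the required properties, because $\sigma_{-i/2}(g_1^\ast)=g_0^\ast$ and $\L(1)=0$.
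\end{proof}

\begin{remark}
The operator $1+\sigma_{-i/2}$ is injective. Indeed, if $\sigma_{-i/2}(x)=-x$, then $t\mapsto\sigma_t(x)$ extends to a bounded entire function, which forces $x=0$. Hence $g=(1+\sigma_{-i/2})^{-1}(\Phi(1))$, and the parametrization by $\Phi$ alone that was found in \cite{AC21} for matrix algebras persists in general.
\end{remark}

\begin{theorem}\label{thm:GNS}
Let $(P_t)$ be a quantum Markov semigroup that is GNS-symmetric with respect to a normal semifinite faithful weight, and let $A$ be its $L_2$ generator. Then $(P_t)$ is uniformly continuous if and only if $A$ is bounded. In this case there is a GNS-symmetric completely positive map $\Phi$ such that
\begin{equation*}
\L(x)=\tfrac12\big(\Phi(1)x+x\Phi(1)\big)-\Phi(x)
\end{equation*}
and
\begin{equation*}
\norm\Phi\leq\norm A\leq\norm\L\leq\norm\L_{\mathrm{cb}}\leq2\norm A.
\end{equation*}
\end{theorem}
\begin{proof}
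In view of Lemma \ref{lem:L2bound} we may assume that $A$ is bounded. For $t>0$ the operator $A_t$ generates a completely positive semigroup, and $0\leq A_t\leq\norm A$. By Theorem \ref{thm:L2}(b) the weak$^\ast$ compact convex set
\begin{equation*}
K_t=\{k\in\M\mid0\leq k\leq\tfrac12\norm A,\ A_t\preceq D_k\}
\end{equation*}
is non-empty. The unitaries $\Delta^{is}$ are completely positive and commute with $A_t$, and $\Delta^{is}D_k\Delta^{-is}=D_{\sigma_s(k)}$. Thus $K_t$ is invariant under $\sigma$. By the Markov--Kakutani theorem it contains an element $k_t$ of the centralizer of $\phi$.

The map $\Phi_t(x)=k_tx+xk_t-\L_t(x)$ leaves $\m$ invariant and satisfies $\iota\Phi_t=(D_{k_t}-A_t)\iota$. By Lemma \ref{lem:adjoints}(b) it is completely positive, so that $\norm{\Phi_t}=\norm{\Phi_t(1)}=2\norm{k_t}\leq\norm A$. It follows that $\norm{\L_t}\leq2\norm A$ for all $t>0$. Hence $(P_t)$ is uniformly continuous.

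Let $k$ be a weak$^\ast$ cluster point of $(k_t)$ as $t\to0$. It lies in the centralizer, so $\Phi(x)=kx+xk-\L(x)$ is GNS-symmetric. As a limit of the maps $\Phi_t$, it is completely positive. Finally $\Phi(1)=2k$, which gives $\norm\Phi\leq\norm A$ and $\norm\L_{\mathrm{cb}}\leq2\norm k+\norm\Phi\leq2\norm A$.
\end{proof}

\begin{example}[Optimality]
Let $\M=L_\infty[0,1]$ with the Lebesgue state $\phi$, and let $\L(x)=x-\phi(x)1$. Then $\norm A=1$ and $\norm\L=2$. If $k$ is self-adjoint and $A\preceq D_k$, then testing with indicator functions gives $2\int_Sk\geq\abs S-\abs S^2$ for all measurable sets $S$. Hence $k\geq\frac12$. Consequently $\norm\Psi\geq\langle1,\Psi1\rangle=2\phi(k)\geq1$ and $\norm\Phi=2\norm k\geq1$. Thus the bounds on $k$, $\Psi$, $\Phi$ and $\L$ in terms of $\norm A$ in Theorems \ref{thm:L2}(b) and \ref{thm:GNS} cannot be improved.
\end{example}

\begin{example}\label{ex:notUC}
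The first assertion of Theorem \ref{thm:GNS} fails for KMS-symmetric semigroups. Let $\omega_\mu=4^{-\mu}$, and let $\phi$ be the state on $M_N(\IC)$ with density proportional to $\operatorname{diag}(\omega_1^2,\dots,\omega_N^2)$. Let $y$ be the matrix all of whose entries equal $1$, and put
\begin{equation*}
\Phi(x)=\frac{\phi_y(x)}{\phi(y)}\,y,\qquad g_{\mu\nu}=\frac{\omega_\nu}{\omega_\mu+\omega_\nu}.
\end{equation*}
Then $\Phi$ is KMS-symmetric and completely positive, $\sigma_{-i/2}(g)=g^\ast$ and $g+g^\ast=y=\Phi(1)$. Let $\L$ be the generator from Theorem \ref{thm:KMS}. Its $L_2$ generator is $A=D_k-\Psi$, where $\Psi\geq0$ has rank one and
\begin{equation*}
k_{\mu\nu}=\frac{\sqrt{\omega_\mu\omega_\nu}}{\omega_\mu+\omega_\nu}\leq2^{-\abs{\mu-\nu}}.
\end{equation*}
Hence $\norm k\leq3$ and $\norm A\leq6$. On the other hand, the matrix unit $e_{11}$ satisfies $\norm{\Phi(e_{11})}\geq\frac{15}{16}N$ and $\norm{ge_{11}}\leq\sqrt N$, so that $\norm\L\geq\frac{15}{16}N-2\sqrt N$.

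The direct sum over all $N$, with a faithful convex combination of these states, is a KMS-symmetric quantum Markov semigroup that has a bounded $L_2$ generator and is not uniformly continuous. In particular, the equivalence of these two properties stated in \cite[Section 2.4]{VW26} holds in only one direction, and Theorem \ref{thm:L2} covers more symmetric semigroups than Theorem \ref{thm:KMS}.
\end{example}

\section{Christensen--Evans theorem for unbounded generators}

Here we drop all boundedness assumptions and determine when a Christensen--Evans form exists.

Let $T_t=e^{-tA}$ be a strongly continuous semigroup of self-adjoint completely positive contractions on $L_2$, for instance the one induced by a KMS-symmetric quantum Markov semigroup. Its closed quadratic form is
\begin{equation*}
\E(\xi)=\norm{A^{1/2}\xi}^2=\sup_{t>0}\langle\xi,A_t\xi\rangle,
\end{equation*}
and $A_t$ increases as $t\searrow0$. For a positive self-adjoint operator $k$ affiliated with $\M$, the semigroup $S^k_t\xi=e^{-tk}\xi e^{-tk}$ has the closed form
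\begin{equation*}
\E_k(\xi)=\norm{k^{1/2}\xi}^2+\norm{\xi k^{1/2}}^2.
\end{equation*}
A sesquilinear form $\Psi$ is called completely positive if $\sum_{\mu,\nu}\Psi(\eta_{\mu\nu},\xi_{\mu\nu})\geq0$ for all positive matrices $[\xi_{\mu\nu}]$, $[\eta_{\mu\nu}]$ with entries in its domain.

\begin{theorem}\label{thm:unbounded}
The following are equivalent.
\begin{enumerate}[(i)]
\item There is an increasing net of projections $p_\lambda\nearrow1$ in $\M$ such that $p_\lambda L_2p_\lambda\subset\dom\E$ for all $\lambda$.
\item There is a positive self-adjoint operator $k$ affiliated with $\M$ such that $S_t^k\preceq T_t$ for all $t\geq0$.
\item There are a positive self-adjoint operator $k$ affiliated with $\M$ and a completely positive form $\Psi$ on $\dom\E_k$ such that $\dom\E_k\subset\dom\E$ and
\begin{equation*}
\E(\xi)=\norm{k^{1/2}\xi}^2+\norm{\xi k^{1/2}}^2-\Psi(\xi,\xi),\qquad\xi\in\dom\E_k.
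\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By the closed graph theorem there are constants $C_\lambda$ with $\E(\xi)\leq C_\lambda\norm\xi^2$ on $p_\lambda L_2p_\lambda$. The central supports of the $p_\lambda$ increase to $1$. Hence there are orthogonal central projections $z_\nu$ with sum $1$ such that each $z_\nu$ lies below the central support of some $p_{\lambda(\nu)}$. The projection $e=\sum_\nu z_\nu p_{\lambda(\nu)}$ has central support $1$. By Lemma \ref{lem:support} and Proposition \ref{prop:averaging} there is $R\in\cS$ with $\theta_R(e)=1$ and $R(A_t)=\ell(n_t)$ for all $t>0$, where $n_t\in\M$.

As $R$ is positive, the $n_t$ are positive and increase as $t\searrow0$. In particular, the central elements $\theta_R(n_t)$ are positive, so multiplication by them is completely positive. Lemma \ref{lem:decomposition} therefore gives $A_t\preceq D_{n_t}$, and \eqref{eq:Dyson} gives
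\begin{equation}\label{eq:approx}
S_s^{n_t}\preceq e^{-sA_t},\qquad s,t>0.
\end{equation}

Let $q=z_\nu p_\lambda$ with $\lambda\geq\lambda(\nu)$. The range of the projection $\ell(q)r(e)$ is contained in $p_\lambda L_2p_\lambda$. By Lemma \ref{lem:support},
\begin{equation*}
\ell(qn_tq)=R\big(\ell(q)r(e)A_t\,r(e)\ell(q)\big)\leq C_\lambda
\end{equation*}
for all $t>0$. Thus the closed form $\xi\mapsto\sup_t\langle\xi,n_t\xi\rangle$ is finite on the spaces $qL_2$, which span a dense subspace. By the monotone convergence theorem for forms \cite{Sim78}, the associated positive self-adjoint operator $k$ satisfies $e^{-sn_t}\to e^{-sk}$ strongly as $t\searrow0$. In particular, $k$ is affiliated with $\M$. Since also $e^{-sA_t}\to T_s$ strongly, (ii) follows from \eqref{eq:approx}.

(ii)$\Rightarrow$(iii). Let $B_t=\frac1t(1-S^k_t)$. Then $\Psi_t=B_t-A_t$ is completely positive. Let $\xi=\xi_+-\xi_-$ be self-adjoint and $\abs\xi=\xi_++\xi_-$. We claim that
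\begin{equation*}
-\langle\xi,\Psi_t\xi\rangle\leq\langle\abs\xi,\Psi_t\abs\xi\rangle\leq\langle\abs\xi,B_t\abs\xi\rangle\leq\langle\xi,B_t\xi\rangle.
\end{equation*}
The first inequality follows from $\langle\xi_\pm,\Psi_t\xi_\pm\rangle\geq0$, the second from $A_t\geq0$, and the third from $\langle\xi_+,B_t\xi_-\rangle=-\frac1t\langle\xi_+,S_t^k\xi_-\rangle\leq0$. As $A_t$ and $B_t$ commute with $J$, we conclude that $A_t\leq2B_t$. Hence $\E\leq2\E_k$, and $\Psi=\E_k-\E$ is completely positive on $\dom\E_k$ as the pointwise limit of the forms of the operators $\Psi_t$.

(iii)$\Rightarrow$(i). Take the spectral projections $1_{[0,N]}(k)$.
\end{proof}

\begin{remark}
For $\M=\ell_\infty(Y)$, condition (i) says that the Markov chain has no instantaneous states. For $\M=B(H)$ it is akin to the hypothesis of Davies \cite{Dav79} that the domain of the generator contains a pure state. The theorem does not assert that $\dom\E_k$ is a form core for $\E$.
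\end{remark}

Generators on $B(H)$ that are not of standard form are discussed in \cite{SHW17}. The next example, modeled on Blackwell's chain with only instantaneous states \cite{Bla58}, shows that GNS symmetry with respect to a state does not exclude them.

\begin{example}\label{ex:Blackwell}
Let $\phi_n$ be the state on $M_2(\IC)$ with density $\rho_n=\operatorname{diag}(1-2^{-n},2^{-n})$, and let $(\M,\phi)=\bigotimes_{n\geq1}(M_2(\IC),\phi_n)$. Since $\sum_n2^{-n}<\infty$, we have $\M\cong B(H)$. Let $(P_t)$ be the tensor product of the GNS-symmetric semigroups with generators $2^n(\id-\phi_n(\cdot)1)$. Its form is
\begin{equation*}
\E(\xi)=\sum_n2^n\norm{\xi-e_n\xi}^2,
\end{equation*}
where $e_n$ is the projection onto the Hilbert--Schmidt operators $\rho_n^{1/2}\otimes\zeta$, with respect to the factorization $H=\IC^2\otimes H_n$ that splits off the $n$-th leg.

If $\xi$ is a rank-one projection and $\norm\zeta_2\leq1$, then
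\begin{equation*}
\abs{\langle\rho_n^{1/2}\otimes\zeta,\xi\rangle}\leq\norm{\rho_n^{1/2}\otimes\zeta}_\infty\leq(1-2^{-n})^{1/2}.
\end{equation*}
Thus $\norm{\xi-e_n\xi}^2\geq2^{-n}$ for all $n$, and $\E(\xi)=\infty$. Hence $\dom\E$ contains no non-zero corner, and $\E$ has no Christensen--Evans form.
\end{example}

\section{Extensions of quantum Markov semigroups}

We finish with the extension problem. The formula for the extension in part (a) below is the one used by Wirth \cite{Wir24} for GNS-symmetric semigroups.

\begin{theorem}\label{thm:extension}
Let $E\colon\hat\M\to\M$ be a faithful normal conditional expectation onto a von Neumann subalgebra, let $\phi$ be a normal semifinite faithful weight on $\M$ and $\hat\phi=\phi\circ E$. Let $(P_t)$ be a KMS-symmetric quantum Markov semigroup on $(\M,\phi)$.
\begin{enumerate}[(a)]
\item If $(P_t)$ is uniformly continuous, then it extends to a uniformly continuous KMS-symmetric quantum Markov semigroup on $(\hat\M,\hat\phi)$. If $(P_t)$ is also GNS-symmetric, the extension can be chosen GNS-symmetric.
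\item If $\phi$ is a state and the conditions of Theorem \ref{thm:unbounded} hold, in particular if $A$ is bounded, then $(P_t)$ extends to a KMS-symmetric quantum Markov semigroup on $(\hat\M,\hat\phi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Takesaki's theorem \cite[Theorem IX.4.2]{Tak03}, the modular group of $\hat\phi$ extends $\sigma$ and commutes with $E$. There is an $\M$-bimodular isometry $V\colon L_2(\M)\to L_2(\hat\M)$ with $V\iota=\hat\iota$ on $\m$ and $V^\ast\hat\iota=\iota E$ on $\hat\m$. Both $V$ and $V^\ast$ are completely positive. By \eqref{eq:pairing} and normality, $\hat\phi_y(x)=\phi_{E(y)}(x)$ for $y\in\hat\m$ and $x\in\M$.

(a) Take $g$ and $\Phi$ from Theorem \ref{thm:KMS}. For $x,y\in\hat\m$ we have
\begin{equation*}
\hat\phi_y(\Phi(E(x)))=\phi_{E(y)}(\Phi(E(x)))=\phi_{E(x)}(\Phi(E(y)))=\hat\phi_x(\Phi(E(y))),
\end{equation*}
so $\Phi\circ E$ is KMS-symmetric. By Theorem \ref{thm:KMS}, the map $\hat\L(x)=gx+xg^\ast-\Phi(E(x))$ generates the desired extension. In the GNS-symmetric case take $\Phi$ and $g=\frac12\Phi(1)$ from Theorem \ref{thm:GNS}. Then $\hat\L$ commutes with the modular group.

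(b) Choose $k$ with $S_t^k\preceq T_t$, and let $\hat S_t\xi=e^{-tk}\xi e^{-tk}$ for $\xi\in L_2(\hat\M)$. Then $\hat S_tV=VS_t^k$, and $\hat S_t$ commutes with $VV^\ast$. Define
\begin{equation*}
\hat T_t=\hat S_t+V(T_t-S_t^k)V^\ast=VT_tV^\ast+\hat S_t(1-VV^\ast).
\end{equation*}
The first expression shows that $\hat T_t$ is completely positive. The second shows that $(\hat T_t)$ is a strongly continuous semigroup of self-adjoint contractions with $\hat T_t\hat\iota(x)=\hat\iota(P_t(x))$ for $x\in\M$. In particular, it fixes $\hat\iota(1)$. Hence it comes from a KMS-symmetric quantum Markov semigroup on $\hat\M$, and this semigroup extends $(P_t)$.
\end{proof}

\begin{example}\label{ex:noext}
Without a hypothesis as in (b), symmetric extensions need not exist. Let $(P_t)$ be the heat semigroup on $\M=L_\infty(\IT)$, and let $S\subset\IT$ be closed, nowhere dense and of positive measure. Let $\hat\M=L_\infty(\hat\IT)$, where $\hat\IT$ arises from $\IT$ by replacing $S$ with two copies, each carrying half of the measure.

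Suppose that there is a symmetric extension to $\hat\M$, with Dirichlet form $\hat\E$. On $L_2(\hat\M)$ it leaves $L_2(\M)$ invariant, hence also $L_2(\M)^\perp$. So there is a real function $u\neq0$ in $\dom\hat\E\cap L_2(\M)^\perp$. This function vanishes off $S$ and takes opposite values on the two copies of $S$. Therefore
\begin{equation*}
\abs u\in L_2(\M)\cap\dom\hat\E=H^1(\IT).
\end{equation*}
Thus $\abs u$ is continuous and vanishes on a dense open set, which is a contradiction.
\end{example}

\begin{remark}
For $\M=\ell_\infty(Y)$ with a faithful state, the same argument with $S$ a single point shows that extendibility to every $\hat\M$ forces all point masses to lie in $\dom\E$. In this case the hypothesis of Theorem \ref{thm:extension}(b) is therefore also necessary. It is not necessary for $\M=B(H)$, because there every inclusion with expectation is a tensor product. We do not know the exact condition for universal extendibility on a general von Neumann algebra.
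\end{remark}

\end{document}
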